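# Generic instability of elliptic relative equilibria in Hamiltonian systems with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy-momentum method shows that a relative equilibrium is stable if its reduced Hessian is definite, and says nothing about elliptic relative equilibria with indefinite Hessian. We prove that, for a generic smooth Hamiltonian invariant under a free action of a compact connected group, Lyapunov unstable relative equilibria are dense among these. With three reduced degrees of freedom no further hypothesis is needed; with more, we assume the twist is definite. The main new tool is that, after a small change of potential, the weak KAM solutions of a convex Hamiltonian in any dimension form a set of finite box dimension. We apply the theorem to the elliptic branches that bifurcate from zero momentum in systems with spherical symmetry.

**Contents**

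Introduction
1. Reduction and the main theorem
2. Resonant equilibria
3. Example: a spinning body near zero momentum
4. The dimension of the set of weak KAM solutions
5. Definite twist
6. Three degrees of freedom

## Introduction

The quadratic part of the reduced Hamiltonian decides the stability of a relative equilibrium in two cases. If it is definite the relative equilibrium is Lyapunov stable, and if the linearization has an eigenvalue off the imaginary axis it is unstable. Between these lie the elliptic relative equilibria with indefinite Hessian.

Symmetry forces these to occur. Montaldi [22] shows that near zero momentum, in systems with $\mathsf{SO}(3)$ symmetry, a Lyapunov stable branch is accompanied by an elliptic one, whose nonlinear stability is left undecided. The familiar instance is a flexible body spinning about its axis of least inertia. With two reduced degrees of freedom KAM theory usually gives stability, while with more one expects Arnold diffusion [1, 25].

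We confirm this expectation for a dense set of relative equilibria of a single generic Hamiltonian (Theorem 1.2). For three reduced degrees of freedom the result is a generic converse to the energy-momentum method: a non-degenerate relative equilibrium has a neighbourhood of stable relative equilibria if and only if its Hessian is definite. In every higher dimension the same holds where the twist is definite.

The underlying problem is Arnold's conjecture [2, §1.8] that indefinite elliptic equilibria with at least three degrees of freedom are generically unstable. Douady [11] proved that instability is dense among smooth systems. Fayad [12] gave analytic examples, and Fayad, Paradela, Saprykina and Seara [13] obtained a density theorem for analytic systems with at least five degrees of freedom. Density does not imply genericity, because the distance travelled by the escaping orbits may shrink with the perturbation.

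The closest earlier work is by Kaloshin, Mather and Valdinoci [17], and the idea of following a resonance out of the equilibrium is theirs. Assuming a diffusion theorem announced by Mather, they deduce generic instability of convex resonant elliptic fixed points of four-dimensional symplectic maps. Our result is unconditional, holds in all dimensions, and needs no convexity in the lowest one. A recent preprint [26] treats Arnold's conjecture on orbits joining two given tori of a nearly integrable system. Instability of an equilibrium is a different matter, since one Hamiltonian must drift across infinitely many scales.

At each scale we have a pendulum coupled to rotors, with a small coupling about which nothing is known. Drift must be produced by a further perturbation that is arbitrarily small compared with this coupling, so Melnikov's method is unavailable. The variational method of Mather [19], Cheng and Yan [9] and Bernard [6] allows for this. However its genericity argument relies on the ordering of invariant curves on a two-dimensional cylinder (see also [8]), and this restricts it to one rotor. We replace the ordering by Theorem 4.1. That theorem is a quantitative descendant of a result of Bernard and Contreras [7], and its proof resembles the isolation lemma of [24].

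Section 1 states the main theorem. Section 2 derives it from a local result, Theorem 2.2, and describes the pendulum model, and Section 3 applies it near zero momentum. The last three sections prove Theorem 2.2: Sections 4 and 5 for definite twist, and Section 6, by an independent geometric argument, for three degrees of freedom.

## 1. Reduction and the main theorem

Let $G$ be a compact connected Lie group of rank $\ell\ge1$, acting freely on a symplectic manifold $\mathcal P$ with equivariant momentum map $\mathbf J$. A momentum value is *regular* if its stabilizer is a maximal torus; for $\mathsf{SO}(3)$ this means that it is non-zero.

Over regular values the Poisson manifold $\mathcal P/G$ has constant rank $2d=\dim\mathcal P-\dim G-\ell$. It therefore has local coordinates $(z,\lambda)\in\mathbb C^d\times\mathbb R^\ell$, with $z$ canonical and $\lambda$ labelling the reduced spaces. An invariant Hamiltonian becomes an arbitrary smooth function $H(z,\lambda)$, and the relative equilibria are the critical points of $H(\cdot,\lambda)$.

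A relative equilibrium is *non-degenerate* if this critical point is. We call it *unstable* if it is Lyapunov unstable in its own reduced space, which in particular excludes $G$-stability in $\mathcal P$. Spaces of Hamiltonians carry the topology of $C^\infty$ convergence on compact sets. For $l\in\mathbb Z^d$ write $|l|=\sum|l_j|$.

**Definition 1.1.** Suppose the quadratic part at an equilibrium is $\omega\cdot I$, where $I_j=\frac12|z_j|^2$, and that $l\cdot\omega\neq0$ for $0<|l|\le4$. The Birkhoff normal form begins $\omega\cdot I+\frac12BI\cdot I$. The *twist* is the restriction of the quadratic form $B$ to the hyperplane $\omega^\perp$.

**Theorem 1.2.** *Let $d\ge3$. There is a residual set of smooth invariant Hamiltonians with the following property. Let $p$ be any non-degenerate relative equilibrium with regular momentum and indefinite reduced Hessian, and suppose that either*

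*(a) the twist at $p$ is defined and is positive or negative definite, or*

*(b) $d=3$.*

*Then $p$ is a limit of unstable relative equilibria.*

Definiteness of the Hessian is an open condition and implies stability, so we obtain the converse announced in the introduction.

**Corollary 1.3.** *For $d=3$ and a generic invariant Hamiltonian, a non-degenerate relative equilibrium with regular momentum has a neighbourhood in which all relative equilibria are stable if and only if its reduced Hessian is definite.*

**Remarks 1.4.** (1) The theorem fails for $d=2$, where non-zero twist is an open condition that implies stability [3].

(2) Every perturbation in the proof is supported over regular momentum values. The theorem therefore also holds among Hamiltonians with a prescribed Taylor series along $\mathbf J^{-1}(0)$.

(3) We do not prove Arnold's conjecture itself. The unstable elliptic relative equilibria that we find satisfy one resonance relation, which the momentum is used to maintain. Indefinite twist for $d\ge4$ is not covered, and neither is genericity among analytic or simple mechanical systems.

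## 2. Resonant equilibria

Let $k\in\mathbb Z^d$ be primitive, with $\kappa=|k|\ge5$. An elliptic equilibrium is *$k$-resonant* if $\pm k$ are the only solutions of $l\cdot\omega=0$ with $0<|l|\le\kappa$. Up to a constant, its normal form is
$$H=h(I)+\operatorname{Re}(gz^k)+O(|z|^{\kappa+1}),\qquad h(I)=\omega\cdot I+\tfrac12BI\cdot I+\cdots.\tag{2.1}$$
Here $h$ is a polynomial, $g\in\mathbb C$, and negative powers of $z_j$ are read as powers of $\bar z_j$. The normalizing coordinates can be chosen to depend continuously on $H$.

**Definition 2.1.** A $k$-resonant equilibrium is *admissible* if

- $g\ne0$ and $Bk\cdot k\neq0$;
- some vector $v$ with positive entries satisfies $\omega\cdot v=Bk\cdot v=0$;
- the twist is definite, or else $d=3$ and the twist is non-degenerate.

The vectors $\omega$ and $Bk$ are then independent, so admissibility is open among $k$-resonant equilibria.

**Theorem 2.2.** *Let $H_0$ be smooth on a closed ball in $\mathbb C^d$, with an admissible $k$-resonant equilibrium at the centre. There are a neighbourhood $\mathcal V$ of $H_0$ and a number $r_0>0$ with the following property. Suppose the nearby equilibrium $z_H$ of $H\in\mathcal V$ is $k$-resonant, and let $r_1>0$. Then there are Hamiltonians arbitrarily $C^\infty$-close to $H$, and equal to $H$ near $z_H$ and near the boundary, with an orbit that starts within $r_1$ of $z_H$ and is later further than $r_0$ from it.*

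What matters is that $r_0$ depends neither on $r_1$ nor on the size of the perturbation.

**Proof of Theorem 1.2:** Let $X$ belong to a countable base of open sets for the regular part of $\mathcal P/G$. The Hamiltonians having in $X$ a relative equilibrium as in the theorem form an open set. It suffices to show that each non-empty open subset $\mathcal O$ of this set contains a non-empty open set in which having an unstable relative equilibrium in $X$ is a residual property. Indeed the Hamiltonians that fail for $X$ then form a meagre set, and there are countably many $X$. All perturbations below are cut off near the relative equilibrium and stay in $\mathcal O$.

In case (b), first make the eigenvalues simple. If one is off the imaginary axis we are done. Otherwise perturb so that the twist is defined and non-degenerate.

In both cases $\omega$ has entries of both signs, so some $v\in\omega^\perp$ has positive entries and $Bv\cdot v\ne0$. Choose a non-zero $k_0\in\omega^\perp$ with $Bk_0\cdot v=0$; then $Bk_0\cdot k_0\ne0$. Take a primitive integer vector $k$ with $|k|\geq5$ and direction close to that of $k_0$. Move $\omega$ slightly so that its only integer relations are the multiples of $k$.

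Adding a small multiple of $\operatorname{Re}z^k$ makes the equilibrium admissible. If it occurs at $\lambda=0$, adding a small multiple of $\lambda_1\,k\cdot I$ makes $\partial(k\cdot\omega)/\partial\lambda_1\neq0$. Every nearby $H$ then has a unique small parameter $\lambda(H)$ on the $\lambda_1$-axis at which the equilibrium is $k$-resonant, and $\lambda(H)$ is continuous in $H$.

For each $m$, consider the nearby $H$ for which $H(\cdot,\lambda(H))$ has an orbit going from distance less than $1/m$ to distance more than $r_0$ from the equilibrium. They form an open set. It is dense by Theorem 2.2, whose perturbations do not change $\lambda(H)$. In the intersection over $m$ the equilibrium is unstable. ∎

### 2.1 The pendulum model

Replacing $H(z)$ by $-H(\bar z)$ conjugates the flow and changes the signs of $\omega$ and $B$. We may therefore assume $Bk\cdot k>0$. The manifold $\{h=k\cdot\nabla h=0\}$ contains a curve $I(\rho)=\rho v+O(\rho^2)$. Along it the resonant term has amplitude
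$$\varepsilon=|g|\prod_j\bigl(2I_j(\rho)\bigr)^{|k_j|/2}\asymp\rho^{\kappa/2}.$$

Complete $k$ to a basis $l_1,\dots,l_{d-2},k,l_0$ of $\mathbb Z^d$ with $l_0\cdot\omega>0$. Write $z_j=\sqrt{2I_j}\,e^{i\vartheta_j}$ and put
$$\theta_i=l_i\cdot\vartheta,\qquad\phi=k\cdot\vartheta+\arg g,\qquad\tau=l_0\cdot\vartheta,$$
$$I=I(\rho)+\sqrt\varepsilon\,\Bigl(\sum p_il_i+jk+el_0\Bigr).$$
Let $n=d-1$, $x=(\theta,\phi)\in\mathbb T^n$ and $y=(p,j)\in\mathbb R^n$. The angles do not depend on $\rho$.

**Lemma 2.3.** *There is a function*
$$K_0=\tfrac12Ap\cdot p+\tfrac12b\,(j+\beta\cdot p)^2+\cos\phi,\qquad b>0,$$
*depending only on $H_0$, with the following property. Given $R,s,\delta$, there are $\mathcal V$ and $\rho_*>0$ such that, for all $k$-resonant $H\in\mathcal V$ and all $0<\rho\le\rho_*$, the level $H=0$ contains a graph*
$$e=-\nu\cdot p-\eta\,\bigl(K_0+F(x,\tau,y)\bigr),\qquad|y|\le R+1,$$
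*where $\nu,\eta$ are constants, $0<\eta<\delta$ and $\|F\|_{C^s}<\delta$. The matrix $A$ is invertible, and is positive definite if the twist is definite.*

**Proof:** Put $\omega'=\nabla h(I(\rho))$, $\nu_i=(l_i\cdot\omega')/(l_0\cdot\omega')$ and $\eta=\sqrt\varepsilon/(l_0\cdot\omega')$. Since $\kappa\ge5$, we have $\sqrt\varepsilon=o(\rho)$. On bounded sets of $(y,e)$, the remainder in (2.1) and its derivatives in the new variables are $O(\rho^{(\kappa+1)/2})=o(\varepsilon)$. Taylor's formula gives, in $C^s$ and uniformly in $H$,
$$H/\varepsilon=\eta^{-1}(e+\nu\cdot p)+\tfrac12BY\cdot Y+\cos\phi+o(1),\qquad Y=\sum p_il_i+jk+el_0 .$$
Substitute $e=-\nu\cdot p-\eta K$ and solve for $K$ by the implicit function theorem. As $\rho\to0$ and $H\to H_0$, the solution tends to $\cos\phi$ plus half the twist of $H_0$, written in the basis $l_i-\nu_il_0$, $k$ of $\omega^\perp$. Completing the square gives $K_0$. ∎

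We call the part $|y|\le R$ of this graph the *window* at $\rho$. With time $t=\eta\tau$, its orbits are those of the time-periodic Hamiltonian
$$N=\eta^{-1}\nu\cdot p+K_0+F.\tag{2.2}$$
The numbers $R,s,\delta$ will be chosen in terms of $K_0$ alone, and they fix $\mathcal V$ and $\rho_*$. Choose $r_0$ so that all windows with $\rho\ge\rho_*/2$ are further than $2r_0$ from the equilibrium. Given $H$ and $r_1$, choose $\rho_0$ so that the window at $\rho_0$ is within $r_1/2$ of it.

### 2.2 Two perturbations

We use two kinds of perturbation, both supported near the windows with $\rho_0\le\rho\le\rho_*$.

**Potentials.** Given a function $W$ of the angles, replace $H(\vartheta,I)$ by $H(\vartheta,I+\sigma\chi(I)W(\vartheta)l_0)$. Here $\sigma$ is small and $\chi$ is a cut-off equal to 1 near these windows. In each window this adds a non-zero multiple of $\sigma W$ to $N$.

**Kicks.** Let $\Pi$ be the section $\{\phi=\pi,\ \dot\phi>0\}$ of the zero level. It has canonical coordinates $q=(\theta,\tau)\in\mathbb T^n$ and $P=(p,e)$. The *kick* by a function $V(q)$ is the map $P\mapsto P+dV(q)$.

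To realize it, take symplectic flow-box coordinates $(\zeta,t,E)$ just downstream of $\Pi$, with $\zeta\in\Pi$ and $H=E$. Replace $H$ by $E-a(t)\chi(\zeta,E)V(q)$, where $a$ is a bump of integral 1 and $\chi$ is a cut-off. If $V$ is small, orbits that cross $\Pi$ in our windows with $\dot\phi\ge\sqrt b$ receive the kick, with $V$ rescaled by a constant in each window. Orbits starting outside the box are unchanged until they cross $\Pi$. If $H$ is only $C^r$, the perturbation is $C^{r-2}$ and tends to zero with $V$.

Let $\mathcal U$ be the set of points of the perturbed zero level that lie on forward orbits from the open $r_1$-ball. It is open and forward invariant, and it contains the window at $\rho_0$. We must show that it meets a window with $\rho\ge\rho_*/2$. This property survives smoothing, so it is enough to achieve it, for each $r$, by an arbitrarily $C^r$-small perturbation. We do so in Sections 5 and 6.

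## 3. Example: a spinning body near zero momentum

Let $G=\mathsf{SO}(3)$, and let $p_0$ be a relative equilibrium with zero momentum. As in [22], near $p_0$ the orbit space is $\mathfrak{so}(3)^*\times\mathcal S$, with coordinates $(\mu,s)$. Suppose the quadratic part of $H(0,s)$ is $\omega\cdot I$, with $m=\frac12\dim\mathcal S$ positive frequencies. Then $d=m+1$.

The elliptic branches of [22, Theorems 3.1(2) and 3.3] consist of points that are minima in $s$ and, once $s$ is eliminated, maxima on the momentum sphere. Away from bifurcation points their Hessians are non-degenerate and indefinite.

When the velocity $\xi$ at $p_0$ is non-zero, the twist can be read off at $p_0$. Take $\xi$ along the third axis, and suppose $(|\xi|,\omega)$ has no resonance of order at most 4. Give $s$ weight 1 and $\mu$ weight 2. Birkhoff normalization by Poisson maps gives
$$H=|\xi|\mu_3+\omega\cdot I+Q(\mu_3,I)+c|\mu|^2+(\text{weight}\ge5),$$
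where $Q$ is a quadratic form.

**Corollary 3.1.** *The following hold for a generic Hamiltonian with a given Taylor series along $\mathbf J^{-1}(0)$.*

1. *If $m=2$, unstable relative equilibria are dense on all these elliptic branches, whether or not $\xi$ is zero.*
2. *Suppose $m\ge3$, $\xi$ is as above, and $Q$ is definite on the hyperplane $|\xi|\mu_3+\omega\cdot I=0$. Then unstable relative equilibria are dense on the elliptic branch near $p_0$.*

**Proof:** Part (1) is Theorem 1.2(b) with Remark 1.4(2).

For (2), take a Darboux coordinate $\zeta$ on the sphere $|\mu|=\varrho$ with $\mu_3=\varrho-J$, where $J=\frac12|\zeta|^2$. By scaling, the derivatives of order $i\le5$ of the remainder are $O(\varrho^{(5-i)/2})$ on $|\zeta|,|s|\le\sqrt\varrho$. So the relative equilibrium is within $O(\varrho^2)$ of the pole, and its 4-jet tends to $-|\xi|J+\omega\cdot I+Q(-J,I)$ as $\varrho\to0$. Its twist is therefore definite for small $\varrho$, and Theorem 1.2(a) applies. ∎

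The hypothesis in (2) is an open, non-empty condition on the 4-jet. Under it, the curve of relative equilibria through $p_0$ is Lyapunov stable on one side. On the other it is linearly stable throughout, but contains no interval of Lyapunov stability.

## 4. The dimension of the set of weak KAM solutions

In this section $N(x,t,y)$ is any time-periodic Hamiltonian on $T^*\mathbb T^n$ that is the sum of a polynomial of degree two in $y$ and a function bounded in $C^2$, with $\partial_y^2N$ uniformly positive definite. Let $L$ be its Lagrangian, and let $M\simeq\mathbb T^{n+1}$ be space-time modulo the period.

For $c\in\mathbb R^n$ let $\alpha(c)$ be Mather's critical value, and put
$$\mathcal A_c(\gamma)=\int\bigl(L-c\cdot\dot\gamma+\alpha(c)\bigr)\,dt.$$
A *minimizer* minimizes $\mathcal A_c$ among curves in $\mathbb T^n$ with the same ends and time interval. A continuous function $u$ on $M$ is a *backward solution* for $c$ if

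- $u(\text{end})-u(\text{start})\le\mathcal A_c(\gamma)$ for all curves $\gamma$, and
- every point is the end of an infinite backward curve along which equality holds.

Curves along which equality holds are *calibrated*. *Forward solutions* $w$ are defined in the same way, using $w(\text{start})-w(\text{end})$ and forward curves. We use the following standard facts [6, 10].

**(K1)** Minimizers of duration at least 1 are orbits with bounded speed, and their action is uniformly semiconcave in the end points. Solutions exist and are equi-Lipschitz, and $\alpha$ is Lipschitz. These bounds are uniform for bounded $c$, and under adding potentials bounded in $C^2$. A uniform limit of solutions for classes tending to $c$ is a solution for $c$.

**(K2)** For continuous $u$ on $\mathbb T^n$, let $u_t(x)$ be the minimum of $u(\gamma(0))+\mathcal A_c(\gamma)$ over curves with $\gamma(t)=x$. Its lower limit, as $t$ increases by whole periods, is a backward solution. The corresponding lower limit $\mathfrak h_c(z,z')$ of the minimal action from $z$ to $z'$ is a forward solution in $z$ and a backward solution in $z'$. Both are uniform limits of minima over finitely many large numbers of periods.

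**(K3)** The static classes of $c$ are disjoint compact subsets of $M$, each containing a complete calibrated curve. If there are finitely many, and $z_i$ is a point of each, then all solutions satisfy
$$u=\min_i\bigl(u(z_i)+\mathfrak h_c(z_i,\cdot)\bigr),\qquad w=\min_i\bigl(\mathfrak h_c(\cdot,z_i)+w(z_i)\bigr).$$

Fix $r\ge2$. For each $\delta=2^{-i}$ choose $O(\delta^{-n-1})$ smooth bumps $0\le\chi\le1$ on $\mathbb T^{n+1}$ whose sum is at least 1. We require their supports to have diameter at most $\delta$ and bounded overlap, and $\|\chi\|_{C^r}=O(\delta^{-r})$. Define a random potential
$$W=\sum a_\chi\chi,$$
summed over the bumps of all scales, where the $a_\chi$ are independent and uniform in $[-\delta^{r+1},\delta^{r+1}]$. The series converges and is uniformly bounded in $C^r$.

**Theorem 4.1.** *Let $\sigma\ne0$ and let $\Gamma\subset\mathbb R^n$ be a ball. For almost every $W$, the Hamiltonian $N+\sigma W$ has the following properties.*

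1. *Every $c\in\Gamma$ has at most $n+1$ static classes.*
2. *The solutions for all $c\in\Gamma$, normalized to vanish at a base point, form a subset of $C^0(M)$ of finite upper box dimension.*

The proof rests on the following lemma, in which $T=\delta^{-D}$ and $D=(n+1)(2n+r+3)+1$. Constants $C$ are independent of $\delta$, $c$ and $W$.

**Lemma 4.2.** *Almost surely, the following holds for all small $\delta=2^{-i}$ and all $c\in\Gamma$. Among any $n+2$ curves of duration $T$, each calibrated by a solution for $c$, there are two whose images in $M$ come within $\delta$ of each other.*

**Proof:** Suppose $\gamma_0,\dots,\gamma_{n+1}$ violate this. For each $i\ge1$ some bump $\chi_i$ of scale $\delta$ has average at least $m_0=\delta^{n+1}/C$ along $\gamma_i$. This bump vanishes on all the other curves.

Let $a\in\mathbb R^{n+1}$ be the coefficients of these $n+1$ bumps. Freeze the other coefficients, and write $\alpha(c,a)$ for the critical value. Let $m(\gamma)\in\mathbb R^{n+1}$ be the vector of averages of the $\chi_i$ along $\gamma$.

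Solutions have bounded oscillation. Hence the average of $L-\sigma W-c\cdot\dot\gamma$ is at least $-\alpha-C/T$ along every curve of duration $T$, and at most $-\alpha+C/T$ along a calibrated one. Apply the first bound with coefficients $a'$ and the second with $a$. For $m=m(\gamma_i)$ and all allowed $a'$ we get
$$\alpha(c,a')\ge\alpha(c,a)+\sigma\,m\cdot(a'-a)-C/T.\tag{4.1}$$
After increasing $C$, we may replace $c$ by a point $\bar c$ of a fixed $1/T$-net of $\Gamma$. The set of $m$ satisfying (4.1) is convex, so it contains $0$ and $m_0$ times each coordinate vector.

Fix $\bar c$, the bumps and the other coefficients, and suppose that both $a$ and $a'$ have this last property. Add (4.1) at $a$, with $m$ equal to $m_0$ times the $i$th coordinate vector, to (4.1) at $a'$ with $m=0$. Doing the same with $a$ and $a'$ exchanged gives
$$|a_i-a_i'|\le C/(Tm_0)\quad\text{for every } i.$$
So the property has probability at most $C(T^{-1}\delta^{-n-r-2})^{n+1}$.

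There are $O(T^n)$ choices of $\bar c$ and $O(\delta^{-(n+1)^2})$ choices of bumps. The total probability is therefore $O(T^{-1}\delta^{-(n+1)(2n+r+3)})=O(\delta)$. The Borel–Cantelli lemma completes the proof. ∎

**Proof of Theorem 4.1:** Part (1) follows from the lemma and (K3).

For (2), let $u$ be a normalized backward solution for $c$. Choose a maximal family of $u$-calibrated curves of duration $T$ that are pairwise more than $\delta$ apart. It has at most $n+1$ members; let $z_i$ be their starting points. Label $u$ by

- the class $c$, to accuracy $\delta/T$, and
- the points $z_i$ and the values $u(z_i)$, to accuracy $\delta$.

The number of labels is bounded by a fixed power of $1/\delta$.

Let $u'$ have the same label as $u$, and put $f=u'-u$. The two classes differ by $O(\delta/T)$, so $f$ increases by at most $C\delta$ along a $u$-calibrated curve of duration at most $T$. By maximality, the calibrated curve of duration $T$ ending at any point $z$ comes within $\delta$ of a member of the family. Follow it backwards, step across, and follow that member back to its start. Since $f$ is Lipschitz,
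$$f(z)\le\max_if(z_i)+C\delta\le C'\delta .$$
By symmetry $\|u-u'\|\le C'\delta$, which proves (2) for backward solutions. Forward solutions are treated by reversing time. ∎

## 5. Definite twist

In this section $A$ is positive definite. We first record the use of finite dimension, by an argument from [9].

**Lemma 5.1.** *Let $\mathcal B\subset C^0(\mathbb T^n)$ have upper box dimension less than $2m$. Consider functions $V=\sum V_i(q_i)$, where each $V_i$ is a trigonometric polynomial of degree at most $m$ with zero mean. For almost every such $V$, the set of minimum points of $f+V$ is totally disconnected for every $f\in\mathcal B$.*

**Proof:** Otherwise the projection of this set to some coordinate $q_i$ contains an interval with rational ends. On that interval
$$V_i=\text{const}-\min_{q_j,\ j\ne i}\Bigl(f+\sum_{j\neq i}V_j\Bigr).$$
This determines $V_i$ as a Lipschitz function of $f$ and the other $V_j$. For each interval, such $V$ form a set of dimension less than $2mn$, hence of measure zero. ∎

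### 5.1 Minimizers in a window

Cut off $F$ in $R\le|y|\le R+1$, so that (2.2) is a Hamiltonian as in Section 4. Any small added potential is included in $F$.

In the frame with angle $\theta-\nu t/\eta$ the Hamiltonian is $K_0+F$, and $F$ is $C^2$-small in $(x,y)$ uniformly in $t$. The change of frame alters actions only by a multiple of the duration. On each unit interval a minimizer has bounded action in this frame, and $\dot y$ is bounded. We can therefore choose $R$, depending only on $K_0$, so that all minimizers of duration at least 1 lie in the window, for every $c$ within distance 1 of
$$c_0=(0,b^{-1/2}).$$

For $K_0$ and the class $c_0$, the action has integrand
$$\tfrac12A^{-1}(\dot\theta-\beta\dot\phi)\cdot(\dot\theta-\beta\dot\phi)+\tfrac1{2b}\dot\phi^2+1-\cos\phi-b^{-1/2}\dot\phi .$$
We call this the model action. Over a long time $t$ the first term contributes $O(1/t)$ to the minimum. The rest is a pendulum, for which a full turn costs at least $b^{-1/2}(8-2\pi)>0$. So the minimal model action from $x$ to $x'$ tends uniformly to $u^0(-\phi)+u^0(\phi')$ as $t\to\infty$, where for $0\le\phi\le2\pi$
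$$u^0(\phi)=b^{-1/2}\min\bigl(4-4\cos\tfrac\phi2-\phi,\ \ 4+4\cos\tfrac\phi2+2\pi-\phi\bigr).$$

The function $u^0$ is a backward solution of the model, and has one corner, which lies in $(\pi,2\pi-1)$. Its calibrated curves rest at $\phi=0$ or move from there towards the corner along a separatrix. Those reaching $\phi=\pi$ do so with $\dot\phi=2\sqrt b$. Write $\operatorname{osc}$ for maximum minus minimum.

**Lemma 5.2.** *There are $\epsilon,T_1>0$ and a ball $\Gamma$ about $c_0$, depending only on $K_0$, such that the following hold for $c\in\Gamma$, $t\ge T_1$, any starting time, and $F$ small enough.*

1. *For every continuous $u$ we have $\operatorname{osc}(u_t-u^0)<\epsilon/2$.*
2. *If $\operatorname{osc}(u-u^0)<\epsilon$, a curve realizing $u_t$ at a point of $\{\phi=\pi\}$ starts in $|\phi|<1$. It meets $\{\phi=\pi\}$ only at its end, where $\dot\phi>\sqrt b$.*
3. *A minimizer of duration $t$ from $\{\phi=\pi\}$ to $\{|\phi|\le1\}$ meets $\{\phi=\pi\}$ only at its start, where $\dot\phi>\sqrt b$.*

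**Proof:** Choose $T_0\geq1$ so that calibrated model curves of duration $T_0$ start in $|\phi|<\frac12$. Call an orbit of duration $T_0$ in the window *nearly calibrated* if its model action exceeds the increment of $u^0$ by less than $5\epsilon$. By compactness, if $\epsilon$ and $F$ are small, such an orbit is $C^1$-close to a calibrated model curve. In particular it starts in $|\phi|<1$. If it ends at $\phi=\pi$ it arrives as in (2), and if it ends in $|\phi|\le1$ it avoids $\phi=\pi$.

Choose $T_0'\geq1$ so that the minimal model action of duration $T_0'$ is within $\epsilon/10$ of its limit. The true and model Lagrangians differ by at most $\sup|F|$, and minimizers of bounded duration have bounded length. So we can take $F$ and $\Gamma$ small enough that, on minimizers of either problem of duration at most $T_0+T_0'$, the two actions differ by a fixed multiple of the duration with error less than $\epsilon/10$. Put $T_1=2(T_0+T_0'+1)$.

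Considering the last $T_0'$ units of time gives (1), indeed for all $t\geq T_0'$.

In (2), comparison with the model gives $\operatorname{osc}(u_s-u^0)<2\epsilon$ for $s\le T_0'$, and hence for all $s$. So $u_s=u^0+C(s)$ with error less than $\epsilon$. On an interval of length $T_0$, the action of our curve equals the increment of $u_s$ along it. The action of a curve resting at $\phi=0$ is at least the increment along that curve. Subtracting shows that every segment of our curve of duration $T_0$ is nearly calibrated, and (2) follows.

In (3), let $u$ be the minimal action from the starting point after one unit of time. The same argument applies to all segments after time $1+T_0'$. With time reversed, and $u^0(-\phi)$ in place of $u^0$, it applies to all segments before time $t-1-T_0'$. Together these give (3). ∎

### 5.2 Changing the cohomology class

Say that $c$ is *reached with tolerance $\epsilon$* if there is a semiconcave function $u$ on $\mathbb T^n$ with $\operatorname{osc}(u-u^0)<\epsilon$ and the following property. Whenever $|\phi|\le1$ and $du(x)$ exists, the point $(x,c+du(x))$ at $\tau=0$ lies in $\mathcal U$.

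Let $S=\{\phi=\pi\}\subset M$; it is the torus with coordinates $q$. Actions and solutions refer to the system without the kick, whereas $\mathcal U$ refers to the kicked system. The next argument is a local form of the mechanism in [6, 9].

**Proposition 5.3.** *Suppose every $c\in\Gamma$ has finitely many static classes. Suppose also that, for all backward and forward solutions $u^-,w$ for any $c\in\Gamma$, the minimum set of $u^-+w+V$ on $S$ is totally disconnected. If one class in $\Gamma$ is reached with tolerance $\epsilon$ in the system kicked by $V$, then all are reached with tolerance $\epsilon/2$.*

**Proof:** Since $\Gamma$ is connected, it suffices to pass from $c$ to $c'$ when both are near a given class $c_*$.

By (K3), all the minimum sets for $c_*$ lie in the union of those of the finitely many functions $\mathfrak h_{c_*}(z_i,\cdot)+\mathfrak h_{c_*}(\cdot,z_j)+V$. This union is compact and totally disconnected. So it has an open neighbourhood $Q\subset S$ consisting of finitely many small pieces with disjoint closures. We lift $\bar Q$ to $\mathbb R^n$.

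By (K1) and compactness there is $\delta_1>0$ such that
$$\min_{S\setminus Q}(u^-+w+V)>\min_S(u^-+w+V)+\delta_1\tag{5.1}$$
for all backward solutions $u^-$ for $c$ and forward solutions $w$ for $c'$, provided $c$ and $c'$ are near $c_*$.

Suppose $c$ is reached, by a function $u$. For $q\in\bar Q$ and $x\in\mathbb T^n$, let $U_-(q)$ be the minimum of $u_t$ at $q$, and let $U_+(q,x)$ be the minimal $c'$-action from $q$ to $(x,\tau=0)$. In both we minimize also over finitely many durations greater than $T_1+1$. By (K2) we can arrange that $U_-$ is within $\delta_1/10$ of a backward solution, and that $U_+$ is within $\delta_1/10$ of $\mathfrak h_{c'}$. Put
$$\ell(q)=(c-c')_\theta\cdot\theta-\eta\bigl(\alpha(c)-\alpha(c')\bigr)\tau,$$
where the subscript denotes the components conjugate to $\theta$. We may assume $|\ell|<\delta_1/10$ on $\bar Q$. Define
$$u'(x)=\min_{q\in\bar Q}\bigl(U_-(q)+V(q)+\ell(q)+U_+(q,x)\bigr).$$
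This function is semiconcave. It arises by minimization over a final interval of length $T_1$, so $\operatorname{osc}(u'-u^0)<\epsilon/2$ by Lemma 5.2(1).

Suppose $du'(x)$ exists and $|\phi|\le1$. The minimum is realized by two orbits in the window which meet over some $q$, and $q\in Q$ by (5.1). The first variation in $q$ gives $P_+=P_-+dV(q)$, where $P_\pm$ are their values of $(p,e)$ there.

By Lemma 5.2 both orbits have $\dot\phi>\sqrt b$ at the junction and meet $\{\phi=\pi\}$ nowhere else. They therefore form one orbit of the kicked system. It starts in $|\phi|<1$, and since $u$ is semiconcave it starts at a point of differentiability, with momentum $c+du$. So it starts in $\mathcal U$, and its end point $(x,c'+du'(x))$ lies in $\mathcal U$. ∎

**Proof of Theorem 2.2 for definite twist:** The coordinates $y$ in two windows differ by a translation and a scaling, continuous in $\rho$. Choose $\rho_0<\rho_1<\dots<\rho_m=\rho_*$ so finely that

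- the class $c_0$ of each window lies in the ball $\Gamma$ of the preceding one, and
- tolerance $\epsilon/2$ in one window implies tolerance $\epsilon$ in the next.

Take $\sigma$ small and choose $W$ so that Theorem 4.1 holds in all these windows. The sums $u^-+w$ of normalized solutions, restricted to $S$, then form a set of finite box dimension in each. Lemma 5.1 gives an arbitrarily small kick for which Proposition 5.3 applies in all of them.

In the first window $c_0$ is reached, by $u^0$, because the whole window lies in $\mathcal U$. By induction $\mathcal U$ meets the last window. The total perturbation is arbitrarily small in $C^{r-2}$, and $r$ was arbitrary. ∎

## 6. Three degrees of freedom

Now $d=3$, and $A$ is a non-zero number of either sign. We use Birkhoff's theory of twist maps, following Moeckel [21] and Gidea and Marco [16], and Poincaré recurrence as in [15]. Let $\Phi^t$ be the flow of (2.2), and let $\Lambda_0=\{\phi=0,\ j=-\beta p\}$. Choose $R$ so that the window contains the separatrices of $K_0$ for $|p|\le7$.

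**Lemma 6.1.** *If $s$ is large and $\delta$ is small in Lemma 2.3, the following hold.*

1. *Near $\Lambda_0\cap\{|p|\le5\}$ there is a locally invariant, normally hyperbolic graph $\Lambda$ over $(q,p)$. It contains every orbit that stays in a fixed neighbourhood of $\Lambda_0\cap\{|p|\le4\}$.*
2. *Its unstable and stable manifolds, followed along the upper separatrix, meet $\Pi$ in graphs $\Sigma^{u,s}=\{e=E^{u,s}(q,p)\}$. The projections $\pi^{u,s}:\Sigma^{u,s}\to\Lambda$ along strong fibres preserve $\tau$, and are $C^1$-close to translations in $\theta$.*
3. *For $i=-2,0,1,3$ there is an invariant torus $T_i\subset\Lambda\cap\{|p-i|<\frac14\}$, a graph over $q$, on which the flow is minimal.*

**Proof:** For bounded $t$, the map $\Phi^t$ is a rotation of $q$ composed with a map $C^{s-1}$-close to the flow of $K_0$. Rotations form a compact group, so perturbation theorems apply uniformly in $\eta$ and $\nu$.

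Modify the vector field for $|p|\ge6$ to make $p$ periodic. For $F=0$, the manifold $\Lambda_0$ is then compact and invariant, with normal exponents $\pm\sqrt b$, and its tangent vectors grow at most linearly. Such a manifold persists and is locally maximal. It, its stable and unstable manifolds, and their strong foliations change little in any given $C^r$ norm, if $s$ is large [14]. In the model, $\theta-\beta\phi$, $\tau$ and $p$ are constant on strong fibres, and $\tau$ remains so because $\dot\tau$ is constant. This gives (1) and (2).

Let $t_0\in[1,2]$ be a multiple of the period. On each section $\tau=\text{const}$ of $\Lambda$, the map $f=\Phi^{t_0}$ is exact symplectic and $C^r$-close to the twist map $(\theta,p)\mapsto(\theta+\text{const}+t_0Ap,\,p)$. Moser's theorem [23] gives invariant graphs near each level of $p$, on which $f$ is conjugate to an irrational rotation. By exactness such a graph meets its image under the first return map. Both are minimal for $f$, so they coincide, and (3) follows. ∎

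Let $\mathcal C\subset\Lambda$ be the compact invariant region between $T_{-2}$ and $T_3$. By a *torus* we mean an invariant graph over $q$ in $\mathcal C$. We use two classical facts about area-preserving twist maps.

**(B)** Suppose an invariant open set is homeomorphic to an annulus, contains a neighbourhood of one end, and misses a neighbourhood of the other. Then it is the region on one side of a Lipschitz graph. The Lipschitz constant is bounded in terms of the twist and the $C^1$ norm (Birkhoff; see [18]).

**(AM)** The union of the invariant graphs with a given rotation number meets each vertical line in at most two points. Indeed their orbits are minimizing, and the minimizing orbits with a given rotation number lie on at most two graphs [4, 20].

By (B) and Lemma 6.1(2), the preimages of a torus $T$ under $\pi^u$ and $\pi^s$ are the graphs of Lipschitz 1-forms $P^u_T$ and $P^s_T$ on $\mathbb T^2$.

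These two forms differ by an exact form. To see this let $\Theta=y\cdot dx+e\,d\tau$. On the stable or unstable manifold of $\mathcal C$, vectors along strong fibres contract faster than any tangent vector grows, so they lie in the kernel of the invariant form $d\Theta$. Hence $\Theta-(\pi^{u,s})^*\Theta$ is closed. It vanishes on the deformation retract $\mathcal C$, so it is exact. Moreover $\Theta$ is closed on $T$, which is a Lipschitz surface made of orbits. So $P^u_T$ and $P^s_T$ are closed and have the same periods.

For a kick $V$ we may therefore define $D_T\in C^{1,1}(\mathbb T^2)$ by
$$dD_T=P^u_T+dV-P^s_T .$$
By a *leaf* we mean the preimage in $\Sigma^u$ of an orbit in $\mathcal C$.

**Lemma 6.2.** *For almost every small trigonometric polynomial $V$ of a fixed large degree,*

1. *the critical set of $D_T$ is totally disconnected for every torus $T$, and*
2. *no arc of a leaf is kicked into $\Sigma^s$.*

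**Proof:** Choose the degree so that the values of $dV$ at any five distinct points can be prescribed arbitrarily.

(1) By (AM), each torus lies in the union of the highest and lowest tori with its rotation number. These extreme tori are totally ordered, since tori with different rotation numbers are disjoint. Ordered equi-Lipschitz curves are at distance at most $C\sqrt{\text{area between them}}$, so the extreme tori form a set of box dimension at most 2.

A non-trivial connected set of critical points contains five points at which one of the two coordinates takes distinct rational values. Fix these values. At each point, $dV=P^s_T-P^u_T$, and each term equals the corresponding term for one of the two extreme tori. We thus have ten independent linear conditions on $V$. Up to finitely many choices they depend, in a Lipschitz way, on five coordinates and two extreme tori, that is, on a set of dimension at most 9. So these $V$ form a null set.

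(2) Leaves are parametrized by $\tau$ and form a two-parameter family. An arc kicked into $\Sigma^s$ satisfies $e+V_\tau=E^s(q,p+V_\theta)$ at three nearby rational values of $\tau$. These are three independent conditions on $V$ depending on two parameters, so again the set is null. ∎

Fix such a kick. Let $O$ be the set of $x\in\mathcal C$ such that $\mathcal U$ meets the local strong stable fibre of $\Phi^tx$ for some $t\ge0$. It is open and invariant.

**Lemma 6.3.** *For $x\in\bar O$, the local strong unstable fibre of $x$ is a uniform limit of arcs in $\mathcal U$.*

**Proof:** The flow on $\mathcal C$ preserves a finite volume, so it suffices to treat points $x\in O$ that are recurrent for $\Phi^1$. Take a short arc in $\mathcal U$ that crosses a stable fibre over the orbit of $x$ and is tangent to the unstable cones. Its forward images contain arcs of fixed length tangent to these cones, whose backward iterates contract at a rate close to $\sqrt b$. Along a sequence of return times these arcs converge to an arc through $x$ with the same contraction. This property characterizes the strong unstable fibre. ∎

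**Lemma 6.4.** *Let $T\subset\bar O$ be a torus in $\{-1\le p\le2\}$. Then $\bar O\cap\{\tau=0\}$ contains a connected set that meets both $T$ and the region strictly above $T$.*

**Proof:** Write $D=D_T$, and let $z(q)=(q,P^u_T(q)+dV(q))\in\Pi$. Let $\Delta(q)$ be the value of $e-E^s(q,p)$ at $z(q)$. Since the graph of $P^s_T$ lies in $\Sigma^s$, we have $\Delta=D_\tau-c(q)D_\theta$ for a continuous function $c$.

Let $Z_\pm$ be the closure of $\{\pm\Delta>0\}$, and put $Z=Z_+\cap Z_-$. By Lemma 6.2(2), $Z_+\cup Z_-=\mathbb T^2$.

We claim that $\pi^sz(q)\in\bar O$ for $q\in Z$. Take a small flow box around $q$ for the leaves over $T$. Suppose $\Delta$ changes sign on no leaf of the box. As it vanishes identically on none, each leaf has a definite sign, and this sign is locally constant. Then $\Delta$ has one sign in the box, contrary to $q\in Z$.

So there are arcs of leaves arbitrarily near $q$ whose ends are kicked to opposite sides of $\Sigma^s$. Each is the image, under the forward flow to $\Pi$, of an arc in a local unstable fibre over $T$. By Lemma 6.3 it is a uniform limit of arcs in $\mathcal U\cap\Pi$. After the kick these meet $\Sigma^s$ near $z(q)$, which proves the claim.

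The maximum set of $D$ is totally disconnected. The critical values of a $C^{1,1}$ function on a surface have measure zero [5]. Hence some regular level just below the maximum contains a small $C^1$ Jordan curve, bounding a disc $Q$. The gradient of $D$ has non-zero winding number along it, and so does $(D_\theta,\Delta)$.

The function $\tilde\Delta=\operatorname{dist}(\cdot,Z_-)-\operatorname{dist}(\cdot,Z_+)$ vanishes exactly on $Z$, and has the sign of $\Delta$ wherever $\Delta\ne0$. So $\Psi=(D_\theta,\tilde\Delta)$ has non-zero degree on $Q$ at the origin.

Let $X=Q\cap\Psi^{-1}([0,\infty)\times\{0\})$. Some component $Y$ of $X$ joins a zero of $\Psi$ to $\partial Q$. Otherwise the zeros would have a neighbourhood inside $Q$ whose boundary misses $X$. The degree there at $(s,0)$ would be independent of $s\geq0$, and hence zero.

Now $\pi^sz(Y)$ is a connected subset of $\bar O$. At a zero of $\Psi$ we have $dD=0$, so $\pi^sz(q)\in T$. At a point of $Y\cap\partial Q$ we have $D_\theta>0$, so $\pi^sz(q)$ is above $T$. Since $Q$ is a disc, this set can be moved continuously along the flow to $\tau=0$. ∎

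**Proof of Theorem 2.2 for $d=3$:** We first show that if $\bar O$ contains a torus $T'$ in $\{|p|<\frac12\}$, then it contains $T_1$. Suppose not. By minimality $\bar O$ then misses $T_1$.

In the section $\tau=0$, let $C$ be the union of the region below $T'$ with the component of $\bar O\cap\{\tau=0\}$ containing the section of $T'$. The component of the complement of $C$ that meets $T_1$ is an invariant annulus. By (B) it is the region above a graph, and this graph is the section of a torus $T\subset\bar O$. The connected set given by Lemma 6.4 meets $T$, so it lies in $C$. But it also has points above $T$, a contradiction.

The vector $v$ is not parallel to $k$, so we may choose the sign of $l_1$ to make $p$ increase along $I(\rho)$. Starting at $\rho_0$, centre each window at the point of this curve with $p=1$ in the preceding one, until $\rho\ge\rho_*/2$. Choose one arbitrarily small kick satisfying Lemma 6.2 in these finitely many windows.

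Since $Bk\cdot v=0$, consecutive coordinates differ by $(p,j)\mapsto(p-1,j+\beta)$, up to a small error. By Lemma 6.1(1), the region $\mathcal C$ of one window lies in the cylinder of the next. So near $T_1$ the two cylinders, their strong fibres and their sets $O$ agree, and $T_1$ lies in $\{|p|<\frac12\}$ in the next window.

In the first window $O=\mathcal C$, which contains $T_0$. By induction $O$ is non-empty in the last window, so $\mathcal U$ meets that window. ∎

## References

1. V.I. Arnold, Instability of dynamical systems with several degrees of freedom. *Soviet Math. Dokl.* 5 (1964).
2. V.I. Arnold, Mathematical problems in classical physics. In *Trends and Perspectives in Applied Mathematics*, Springer, 1994.
3. V.I. Arnold, V.V. Kozlov and A.I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. Springer, 2006.
4. V. Bangert, Mather sets for twist maps and geodesics on tori. *Dynamics Reported* 1 (1988).
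5. S.M. Bates, Toward a precise smoothness hypothesis in Sard's theorem. *Proc. Amer. Math. Soc.* 117 (1993).
6. P. Bernard, The dynamics of pseudographs in convex Hamiltonian systems. *J. Amer. Math. Soc.* 21 (2008).
7. P. Bernard and G. Contreras, A generic property of families of Lagrangian systems. *Ann. of Math.* 167 (2008).
8. P. Bernard, V. Kaloshin and K. Zhang, Arnold diffusion in arbitrary degrees of freedom and normally hyperbolic invariant cylinders. *Acta Math.* 217 (2016).
9. C.-Q. Cheng and J. Yan, Existence of diffusion orbits in a priori unstable Hamiltonian systems. *J. Differential Geom.* 67 (2004).
10. G. Contreras, R. Iturriaga and H. Sánchez-Morgado, Weak solutions of the Hamilton–Jacobi equation for time periodic Lagrangians. arXiv:1307.0287.
11. R. Douady, Stabilité ou instabilité des points fixes elliptiques. *Ann. Sci. École Norm. Sup.* 21 (1988).
12. B. Fayad, Lyapunov unstable elliptic equilibria. *J. Amer. Math. Soc.* 36 (2023).
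13. B. Fayad, J. Paradela, M. Saprykina and T.M. Seara, On the density of Lyapunov unstable elliptic equilibria. arXiv:2609.03722.
14. N. Fenichel, Persistence and smoothness of invariant manifolds for flows. *Indiana Univ. Math. J.* 21 (1971); Asymptotic stability with rate conditions II. *Ibid.* 26 (1977). See also M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Springer, 1977.
15. M. Gidea, R. de la Llave and T.M. Seara, A general mechanism of diffusion in Hamiltonian systems: qualitative results. *Comm. Pure Appl. Math.* 73 (2020).
16. M. Gidea and J.-P. Marco, Diffusing orbits along chains of cylinders. arXiv:1708.08314.
17. V. Kaloshin, J.N. Mather and E. Valdinoci, Instability of resonant totally elliptic points of symplectic maps in dimension 4. *Astérisque* 297 (2004), 79–116.
18. J.N. Mather, Non-existence of invariant circles. *Ergodic Theory Dynam. Systems* 4 (1984).
19. J.N. Mather, Variational construction of connecting orbits. *Ann. Inst. Fourier* 43 (1993).
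20. J.N. Mather and G. Forni, Action minimizing orbits in Hamiltonian systems. In Lecture Notes in Math. 1589, Springer, 1994.
21. R. Moeckel, Generic drift on Cantor sets of annuli. *Contemp. Math.* 292 (2002).
22. J. Montaldi, Bifurcations of relative equilibria near zero momentum in Hamiltonian systems with spherical symmetry. *J. Geom. Mech.* 6 (2014); arXiv:1311.2247.
23. J. Moser, On invariant curves of area-preserving mappings of an annulus. *Nachr. Akad. Wiss. Göttingen* (1962).
24. K. Mulmuley, U.V. Vazirani and V.V. Vazirani, Matching is as easy as matrix inversion. *Combinatorica* 7 (1987).
25. G.W. Patrick, R.M. Roberts and C. Wulff, Stability transitions for axisymmetric relative equilibria of Euclidean symmetric Hamiltonian systems. arXiv:0705.1552.
26. The Arnold diffusion conjecture for generic analytic Hamiltonian systems with three or more degrees of freedom. Preprint, arXiv:2612.36634.
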